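\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title{Improved Truthful-in-Expectation MMS Allocations for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms that divide indivisible chores among $n$ agents with additive costs, are truthful in expectation (TIE), and approximate the maximin share (MMS) in every outcome. Lin, Tao, Wu, and Zhang (2026) proved that the ratio $1.97$ is attainable and announced a refinement to $15/8$. We lower the ratio to $13/8=1.625$ for every $n$. Our mechanism runs in polynomial time, is ex-ante proportional, and asks only for rankings. We also give an ex-ante envy-free TIE mechanism with ratio $3/2+o(1)$ as $n\to\infty$. It assigns each chore to each agent with probability exactly $1/n$. No mechanism with this property can beat $3/2$, so this determines the asymptotically optimal ratio of the class.
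\end{abstract}

\section{Introduction}

When indivisible chores are shared among $n$ agents, a standard yardstick for fairness is the maximin share (MMS) of Budish~\cite{Bud11}. It is the least cost that an agent can ensure for the worst bundle if she forms the $n$ bundles herself. One cannot always meet this benchmark for everyone, but with known additive costs one can come within a factor of $13/11$~\cite{HS23}.

Costs are usually private, however, and an agent may distort her report to lighten her load. A randomized mechanism is truthful in expectation (TIE) if no distortion lowers her expected cost. We want the randomness to provide incentives while the fairness bound holds \emph{ex post}, whichever allocation is drawn.

Aziz, Li, and Wu~\cite{ALW24} gave a TIE mechanism for chores whose expected MMS ratio is $O(\sqrt{\log n})$. The first constant ex-post ratio is due to Lin, Tao, Wu, and Zhang~\cite{LTWZ26}. They obtained $4/3$ for two agents, which is optimal, and
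\[
\min\Big\{2-\frac1{\lceil (n+1)/2\rceil},\ 1.97\Big\}\qquad\text{for }n\ge3.
\]
They also state, without giving the proof, that $1.97$ can be refined to $15/8$. We know of no better bound. Their $1.97$-MMS mechanism is \emph{equal-marginal}: whatever is reported, each chore goes to each agent with probability $1/n$. They proved lower bounds of $3/2$ for such mechanisms and $13/12$ for all TIE mechanisms. The known guarantees for many agents thus remain near $2$.

\begin{center}\begin{minipage}{0.95\linewidth}
\textbf{Main Question.} \emph{How far below $2$ can the ex-post ratio of a TIE mechanism be, and is $3/2$ the right answer for equal-marginal mechanisms?}
\end{minipage}\end{center}

\subsection{Our Results}

Our main result improves the best known TIE ratio for every $n\ge4$.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 1} (Theorem~\ref{thm:main}). \emph{For any number of agents with additive costs, a polynomial-time mechanism that uses only rankings is TIE, ex-ante proportional, and ex-post $13/8$-MMS.}
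\end{tcolorbox}

For comparison, the best proved ratio for algorithms that see only rankings is $8/5$, and that is with no incentive requirement~\cite{FH23}.

The mechanisms of~\cite{LTWZ26} are ex-ante envy-free (EF), whereas Result~1 provides the weaker property of ex-ante proportionality. Our second result keeps ex-ante EF and, for large $n$, lowers the ratio further.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 2} (Theorem~\ref{thm:equal}). \emph{There is an equal-marginal mechanism, hence a TIE and ex-ante EF mechanism, with ex-post MMS ratio $3/2+O\big((\log n/n)^{1/10}\big)$.}
\end{tcolorbox}

By the lower bound of~\cite[Section 5.4]{LTWZ26}, the optimal equal-marginal ratio therefore converges to exactly $3/2$. Result~2 is asymptotic: with our constants it overtakes Result~1 only for extremely large $n$.

\subsection{A Technical Overview}

\paragraph{Imitating a Picking Sequence Truthfully.}
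In a good picking sequence each agent has many turns, which invites manipulation. With one turn per agent the sequence is truthful but unfair. We average many one-turn sequences into a fractional allocation and then round it. Averaging and rounding both preserve truthfulness, and after rounding an agent has the guarantee she would get from many well-spaced turns. To choose the average, we make roughly $3n/11$ agents \emph{buffers}. A buffer receives essentially two chores, one of them outside her $n$ worst. The second chores of the buffers let all other agents start their share of the remaining chores at a cheaper rank.

\paragraph{Absorbing Imbalance Under One Constraint.}
For Result~2, almost every agent writes her uniform share as an average of bundles that round well. These bundles can be drawn so that they nearly fit together, and a few \emph{absorbers} take up the error. The obstacle is that an absorber's total fraction of her $n$ worst chores must stay exactly $1$, and these sets differ between absorbers. We show that the other agents need only respect one central set $T$ of $n$ chores. The absorbers can then repair their own constraints by trading with each other.

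\subsection{Related Work}

\paragraph{Truthful Mechanisms.}
Rounding the average of truthful deterministic mechanisms is the template that Babaioff, Feige, and Manaker Morag~\cite{BFM26} used for goods, following Aziz and Ye~\cite{AY14}. They average the cyclic shifts of one sequence with unit quotas. We use their template with a different mixture, whose quotas are random and unequal. A single one-turn sequence for chores was analyzed in~\cite{ALW24}. Lotteries over intermediate fractional allocations appear in both~\cite{BFM26} and~\cite{LTWZ26}. For goods, Ma, Tao, and Wang~\cite{MTW26} obtained a constant ratio under TIE, and Babaioff and Frosh~\cite{BF26} proved impossibility results.

\paragraph{MMS Allocations for Chores Without Incentives.}
Picking sequences achieve $5/3$~\cite{ALW24} and $8/5$~\cite{FH23}, and the latter paper reports computational evidence for $1.543$. From Feige and Huang~\cite{FH23} we take the idea that an agent's picking rate should depend on the rank of her first chore, and the analysis through three simple lower bounds on the MMS.

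The work closest to Section~\ref{sec:equal} is that of Lin, Wu, and Zhou~\cite{LWZ26}, who combine ex-ante proportionality with ex-post $4/3$-MMS. Bundles built from blocks of similar chores, filling in proportion to slack, and reserving $o(n)$ agents for sampling errors all appear there. Their construction has equal marginals when all agents rank the chores alike. The reduction to that case changes the marginals, so it does not give TIE. The new part of Section~\ref{sec:equal} is keeping the marginals exact under arbitrary rankings.

\section{Preliminaries}

Let $N=[n]$, with $n\ge2$, be the agents and let $M$ be a set of $m$ chores. Agent $i$ has an additive cost function $c_i\ge0$. An allocation $(X_1,\dots,X_n)$ is a partition of $M$. The MMS $\mu_i$ is the minimum of $\max_j c_i(X_j)$ over all allocations.

\begin{definition}
A mechanism maps reported costs to a random allocation. It is \emph{TIE} if, for all reports of the others, agent $i$ minimizes $\E[c_i(X_i)]$ by reporting $c_i$. It is \emph{ex-post $\rho$-MMS} if $c_i(X_i)\le\rho\mu_i$ in every outcome. It is \emph{ex-ante proportional} if $\E[c_i(X_i)]\le c_i(M)/n$, and \emph{ex-ante EF} if $\E[c_i(X_i)]\le\E[c_i(X_j)]$ for all $j$. The last three conditions refer to reported costs and must hold for every agent and profile.
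\end{definition}

Each agent ranks the chores from most to least costly, with ties broken by index. As in~\cite{LTWZ26}, $H_{i,[t]}$ is the set of her first $t$ chores and $c_{i,(t)}$ is the cost of her $t$-th chore, taken to be $0$ for $t>m$. Put
\[
L_i=\max\{c_i(M)/n,\ c_{i,(1)},\ 2c_{i,(n+1)}\}.
\]
Then $L_i\le\mu_i$. For the third term, note that two of the first $n+1$ chores must share a bundle. All our guarantees hold relative to $L_i$.

For $y\in\mathbb R^M$ write $y(X)=\sum_{e\in X}y_e$ and $c_i(y)=\sum_e c_i(e)y_e$. A fractional allocation consists of vectors $x_1,\dots,x_n\ge0$ with $\sum_i x_{ie}=1$ for each chore $e$. With $\Delta_{i,t}=c_{i,(t)}-c_{i,(t+1)}\ge0$, summation by parts gives
\begin{equation}\label{eq:abel}
c_i(y)=\sum_{t=1}^m\Delta_{i,t}\cdot y(H_{i,[t]}).
\end{equation}
We define the \emph{rounded cost} of $y\ge0$ by
\[
R_i(y)=\sum_{t=1}^m\Delta_{i,t}\cdot\big\lceil y(H_{i,[t]})\big\rceil .
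\]
The next lemma is the slot rounding of Shmoys and Tardos~\cite{ST93}. Appendix~\ref{app:round} recalls the proof.

\begin{lemma}[Rounding]\label{lem:round}
Given a fractional allocation $x$ and the rankings, one can compute in polynomial time a lottery with $\Pr[e\in X_i]=x_{ie}$ for all $i,e$, in which every outcome satisfies $c_i(X_i)\le R_i(x_i)$ for all $i$.
\end{lemma}

\begin{lemma}[Bounds on the rounded cost]\label{lem:R}
Let $y,y'\ge0$.
\begin{enumerate}
\item[(a)] If $A,B,\alpha\ge0$ and $\lceil y(H_{i,[t]})\rceil\le A+\alpha t+B\cdot\one(t>n)$ for all $t\in[m]$, then $R_i(y)\le(A+n\alpha+B/2)L_i$.
\item[(b)] $R_i(y+y')\le R_i(y)+R_i(y')$.
\item[(c)] If every chore in the support of $y$ costs at most $p$, then $R_i(y)\le p+c_i(y)$. If also $y(M)\le1$, then $R_i(y)\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $\sum_t\Delta_{i,t}=c_{i,(1)}$, $\sum_t t\Delta_{i,t}=c_i(M)$ and $\sum_{t>n}\Delta_{i,t}=c_{i,(n+1)}$. Part (b) holds because the ceiling is subadditive. For (c), the weights $\Delta_{i,t}$ of the nonzero terms add up to at most $p$. In those terms use $\lceil z\rceil\le1+z$ together with~\eqref{eq:abel}, or $\lceil z\rceil\le1$ when $y(M)\le1$.
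\end{proof}

\section{\texorpdfstring{$13/8$}{13/8}-MMS Mechanism}\label{sec:main}

We first reduce the design of TIE mechanisms to a problem about random intervals of integers (Lemma~\ref{lem:schedule}). We then solve that problem with ratio $13/8$ (Lemmas~\ref{lem:design} and~\ref{lem:exists}).

\subsection{Averaging Interval Schedules}

A \emph{schedule} $I=(I_1,\dots,I_n)$ partitions the positive integers, which we view as ranks, into $n$ intervals. Empty intervals are allowed. To \emph{run} it, we call the agents in decreasing order of their intervals, starting with the holder of the unbounded one. When called, agent $i$ takes the $|I_i\cap[m]|$ remaining chores that come last in her ranking.

Fix a distribution $\mathcal D$ over schedules that does not depend on the reports.

\begin{tcolorbox}[colback=white,colframe=black,boxrule=0.5pt]
\textbf{Mechanism 1: Averaged Schedules}
\begin{enumerate}
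\item Relabel the agents by a uniformly random cyclic shift.
\item Compute the probability $x_{ie}$ that agent $i$ takes chore $e$ when $I\sim\mathcal D$ is run.
\item Round $x$ by Lemma~\ref{lem:round} and output the resulting allocation.
\end{enumerate}
\end{tcolorbox}

Define $G_i(t)=\E_{I\sim\mathcal D}\,|I_i\cap[t]|$. The first claim below is the usual observation that identical rankings are the worst case for picking~\cite{BL16}.

\begin{lemma}\label{lem:schedule}
In Step 2 we have $x_i(H_{i,[t]})\le G_i(t)$ for all $i\in N$ and $t\in[m]$. Moreover, Mechanism~1 is TIE and ex-ante proportional.
\end{lemma}
\begin{proof}
Fix a schedule with $I_i\cap[m]=\{u,\dots,v\}$. Exactly $v$ chores remain when $i$ is called. She leaves $u-1$ of them, all ranked ahead of those she takes. If she takes any chore of $H_{i,[t]}$, then these $u-1$ chores lie in $H_{i,[t]}$ as well. She therefore takes at most $\min\{v,t\}-u+1=|I_i\cap[t]|$ chores of $H_{i,[t]}$. Taking expectations proves the first claim.

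For a fixed shift and schedule, an agent's report affects neither the set offered to her nor the number of chores she must take. The truthful report gives her a cheapest subset of that size. Truthful reporting thus minimizes her true cost for $x_i$, which equals her expected cost after rounding.

Finally, $\sum_iG_i(t)=t$, and each agent receives each label with probability $1/n$. So the expected number of chores she gets among her first $t$ is at most $t/n$. By~\eqref{eq:abel}, her expected cost is at most $c_i(M)/n$.
\end{proof}

\subsection{Buffers and Carriers}

Let $n\ge4$. A \emph{design} splits $[n]$ into consecutive \emph{blocks} of size at least two. We read each block both as a set of agents and as an interval of ranks. The agents of the first block $\{1,\dots,h\}$ are \emph{buffers}, and the others are \emph{carriers}.

For a carrier $j$, let $t_j$ be the smallest element of her block. The design gives her a \emph{rate} $\alpha_j>0$ and a \emph{discount} $d_j\ge0$, both constant within each block. Put
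\[
W=\sum_{j>h}\alpha_j,\qquad \omega=(1-W)^+,\qquad \kappa_j=\max\{n\alpha_j,\ 1+\alpha_j(n-t_j)\},
\]
where $z^+=\max\{z,0\}$. The design defines $\mathcal D$ as follows.

\begin{enumerate}
\item Choose a buffer $f$ uniformly at random.
\item With probability $\alpha_j/\max\{W,1\}$, select carrier $j$. In this case draw a delay $Z\in\{\lfloor d_j/\alpha_j\rfloor,\lceil d_j/\alpha_j\rceil\}$ with mean $d_j/\alpha_j$. Give the ranks $n+1,\dots,n+Z$ to $f$ and all later ranks to $j$. With the remaining probability $\omega$, select no carrier and give all ranks above $n$ to $f$.
\item Give the ranks of each block to a uniformly random member of that block other than $f$ and the selected carrier.
\end{enumerate}
Step 3 excludes at most one member of each block, so it is well defined. No agent gets two intervals.

\begin{example}
For $n=6$, take the blocks $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, with $(\alpha,d)=(1/5,1/5)$ in the second and $(1/4,0)$ in the third. Each agent holds her own block with probability $1/2$. For $t\ge7$,
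\[
G_1(t)=\tfrac65+\tfrac{t-6}{20},\qquad G_3(t)=1+\tfrac{t-7}{5},\qquad G_5(t)=1+\tfrac{t-6}{4}.
\]
After rounding, agent $1$ is no worse off than with her chores of ranks $1,7,23,43,\dots$. The corresponding ranks are $3,8,13,18,\dots$ for agent $3$ and $5,7,11,15,\dots$ for agent $5$.
\end{example}

\begin{definition}[Valid design]
A design is \emph{valid} if it satisfies the following two conditions.
\begin{enumerate}
\item[(V1)] Each carrier has $\kappa_j\le13/8$ and $\kappa_j-d_j-g_j\le5/4$. Here either $g_j=0$, or $g_j=1/q$ for a positive integer $q$ such that $q\alpha_j$ and $qd_j$ are integers.
\item[(V2)] $\sum_{j>h}d_j+4(n-2)\,\omega\le h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:design}
With a valid design, Mechanism~1 is ex-post $13/8$-MMS.
\end{lemma}
\begin{proof}
We bound $\lceil G_i(t)\rceil$ and apply Lemmas~\ref{lem:schedule}, \ref{lem:R}(a) and~\ref{lem:round}. The members of a block are treated symmetrically, so each holds it with probability one over its size. Hence $G_i(n)=1$ for every agent.

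\emph{Carriers.} Fix a carrier $j$ and drop the subscript from $\alpha_j,d_j,g_j,\kappa_j$. Set
\[
A=(1-\alpha t_j)^+,\qquad B=(2-g-d-\kappa)^+ .
\]
Then $A+n\alpha=\kappa$. We have $G_j(t)=0$ for $t<t_j$, and $A+\alpha t\ge1$ for $t\ge t_j$. So $\lceil G_j(t)\rceil\le A+\alpha t$ whenever $G_j(t)\le1$.

Now suppose $G_j(t)>1$, so that $t>n$. The function $Z\mapsto(t-n-Z)^+$ is affine between consecutive integers. Therefore
\[
G_j(t)=1+\frac{\alpha}{\max\{W,1\}}\Big(t-n-\frac d\alpha\Big)^+\le 1+z,\qquad\text{where } z=\alpha(t-n)-d>0 .
\]
We have $\lceil z\rceil\le z+1-g$, since $z$ is a multiple of $1/q$ when $g=1/q$. It follows that
\[
\lceil G_j(t)\rceil\le 2-g-d+\alpha(t-n)\le \kappa+B+\alpha(t-n)=A+\alpha t+B .
\]
Her ratio is thus at most $\kappa+B/2=\max\{\kappa,\ 1+(\kappa-d-g)/2\}$. By (V1), this is at most $13/8$.

\emph{Buffers.} Fix a buffer $i$ and let $P=4(n-2)$. She plays the role of $f$ with probability $1/h$. For $t>n$, condition (V2) gives
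\[
G_i(t)\le1+\frac{\sum_{j>h}d_j+\omega(t-n)}{h}\le1+\Big\lceil\frac{t-n}{P}\Big\rceil .
\]
The right side is an integer and is at most $2+(t-n-1)/P$. For $t\le n$ we have $G_i(t)\le1$. Hence Lemma~\ref{lem:R}(a) applies with $A=1-1/P$, $\alpha=1/P$ and $B=1-n/P$. It yields the ratio
\[
A+n\alpha+\frac B2=\frac32+\frac{n-2}{2P}=\frac{13}{8}.\qedhere
\]
\end{proof}

\subsection{Choosing the Design}

A discount of $3/8$ lets a carrier work at the highest rate allowed by $\kappa_j\le13/8$. The buffers can pay for these discounts if $h\ge\frac38(n-h)$, which suggests $h\approx3n/11$. It remains to check that the rates add up to $1$.

\begin{lemma}\label{lem:exists}
For each $n\ge4$ there is an explicit valid design whose carrier blocks have size two or three.
\end{lemma}
\begin{proof}
For $n\in\{4,5,6,9\}$, use $h=2$ and the parameters in Table~\ref{tab:small}.

\begin{table}[ht]
\centering
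\begin{tabular}{ccccccccc}
\toprule
$n$ & Block & $\alpha_j$ & $d_j$ & $g_j$ & $\kappa_j$ & $\kappa_j-d_j-g_j$ & $\omega$ & Left side of (V2)\\
\midrule
4 & $\{3,4\}$ & $2/5$ & $1/5$ & $1/5$ & $8/5$ & $6/5$ & $1/5$ & $2$\\
\midrule
5 & $\{3,4,5\}$ & $5/16$ & $5/16$ & $1/16$ & $13/8$ & $5/4$ & $1/16$ & $27/16$\\
\midrule
6 & $\{3,4\}$ & $1/5$ & $1/5$ & $1/5$ & $8/5$ & $6/5$ & $1/10$ & $2$\\
  & $\{5,6\}$ & $1/4$ & $0$ & $1/4$ & $3/2$ & $5/4$ & &\\
\midrule
9 & $\{3,4\}$ & $1/10$ & $3/10$ & $1/10$ & $8/5$ & $6/5$ & $0$ & $17/10$\\
  & $\{5,6\}$ & $3/20$ & $3/10$ & $1/20$ & $8/5$ & $5/4$ & &\\
  & $\{7,8,9\}$ & $1/6$ & $1/6$ & $1/6$ & $3/2$ & $7/6$ & &\\
\bottomrule
\end{tabular}
\caption{Valid designs for the four exceptional values of $n$.}\label{tab:small}
\end{table}

For all other $n$, let
\[
h=\Big\lceil\frac{3n-6}{11}\Big\rceil\ge2,\qquad r=3n-11h\in\{-4,\dots,6\},\qquad a(t)=\min\Big\{\frac{5n}{8(n-t)},\ \frac{13}{8}\Big\}.
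\]
Note that $a(t)=13/8$ exactly when $t\ge8n/13$. Split the carriers into consecutive pairs, ending with a triple if $n-h$ is odd. If the last block has size $b$, put $\eta_j=r^+/(8b)$ for its members. Put $\eta_j=0$ for the other carriers. Define
\[
\alpha_j=\frac{a(t_j)-\eta_j}{n},\qquad d_j=\frac38-\eta_j,\qquad g_j=0 .
\]

\emph{Condition (V1).} If $\eta_j=0$, then $\kappa_j\le13/8$ by the definition of $a$, and (V1) follows. If $\eta_j>0$, then $n\ge8$, because $r=-1$ for $n=7$. Also $t_j\ge n-2\ge8n/13$, so $n\alpha_j=13/8-\eta_j$. For a pair, $\alpha_jt_j\ge\frac54\cdot\frac{n-1}{n}\ge1$. For a triple, $\alpha_jt_j\ge\frac{11}8\cdot\frac{n-2}{n}\ge1$. In both cases $\kappa_j=n\alpha_j=13/8-\eta_j$ and $\kappa_j-d_j=5/4$.

\emph{Condition (V2).} We have $\sum_jd_j=\frac38(n-h)-r^+/8=h+(r-r^+)/8\le h$. So it suffices to prove $W\ge1$, that is,
\begin{equation}\label{eq:sigma}
\sigma:=\sum_{j>h}a(t_j)-n\ \ge\ \frac{r^+}{8}.
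\end{equation}
For $n\le17$, direct evaluation gives the following values, with $\sigma$ rounded down.
\begin{center}
\begin{tabular}{c|cccccccccc}
$n$ & 7 & 8 & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17\\ \hline
$h$ & 2 & 2 & 3 & 3 & 3 & 3 & 4 & 4 & 4 & 5\\
$r^+/8$ & 0 & 0.25 & 0 & 0 & 0.375 & 0.75 & 0 & 0.125 & 0.5 & 0\\
$\sigma$ & 0.06 & 0.50 & 0.08 & 0.21 & 0.50 & 0.87 & 0.19 & 0.46 & 0.64 & 0.07
\end{tabular}
\end{center}

Let $n\ge18$. We compare the contribution of a block $\{t,\dots,t'\}$ with $\int_{t-1}^{t'}a$. If $t\ge8n/13$, the contribution is at least this integral. Otherwise the block is a pair, and $y=n-t>5n/13$ is an integer of size at least $7$. Then
\[
\int_{t-1}^{t+1}a\le\frac{5n}{8}\ln\frac{y+1}{y-1}\le\frac{5n}{8}\Big(\frac2y+\frac{2}{3y(y^2-1)}\Big)=2a(t)+\frac{5n}{12\,y(y^2-1)} .
\]
Let $y_0$ be the least integer above $5n/13$. Summed over all integers $y\ge y_0$, the last term telescopes to $\frac{5n}{24y_0(y_0-1)}<\frac{13}{144}$. Since $n-h=(8n+r)/11$,
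\[
\int_h^na=\frac{5n}{8}\Big(1+\ln\frac{104}{55}+\ln\Big(1+\frac r{8n}\Big)\Big)\ge1.0231\,n+\frac{5r}{64}\cdot\frac{8n}{8n+r}.
\]
Here we used $\ln(104/55)>0.637$ and $\ln(1+z)\ge z/(1+z)$. As $0.0231\cdot18-13/144>0.325$, we get
\[
\sigma\ge0.325+\frac{5r}{64}\cdot\frac{8n}{8n+r}.
\]
For $r<0$, the right side is at least $0.325-\frac{20}{64}\cdot\frac{144}{140}>0$. For $0\le r\le6$, it is at least $0.325+0.075r\ge r/8$. This proves~\eqref{eq:sigma}.
\end{proof}

\subsection{Complete Mechanism}

\begin{theorem}\label{thm:main}
For each $n\ge2$, there is a distribution $\mathcal D$ with which Mechanism~1 is TIE, ex-ante proportional, and ex-post $13/8$-MMS. The mechanism uses only the agents' rankings and runs in polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:schedule} gives TIE and proportionality. For $n\ge4$, the ratio follows from Lemmas~\ref{lem:design} and~\ref{lem:exists}.

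For $n=2$, give all ranks to a uniformly random agent. Then $\lceil G_i(t)\rceil\le(1+t)/2$. For $n=3$, give rank $1$ to agent $1$ and all other ranks to agent $2$ or $3$, chosen uniformly. Then $G_1(t)=1$, and $\lceil G_i(t)\rceil\le t/2$ for $i=2,3$. In both cases Lemma~\ref{lem:R}(a) gives the ratio $3/2$.

For the running time, the analysis does not need the choices in different blocks to be independent. A carrier block has one, two or three eligible members, so a single uniform number in $[6]$ can decide all carrier blocks. The other choices are $f$, the holder of the first block, the selected carrier and the delay. Thus $\mathcal D$ is supported on $O(n^3)$ schedules, with rational probabilities of polynomial length. We compute $x$ exactly by running each of them.
\end{proof}

\section{\texorpdfstring{$(3/2+o(1))$}{(3/2+o(1))}-MMS Equal-Marginal Mechanism}\label{sec:equal}

In this section we write the uniform fractional allocation as an average of fractional allocations whose rounded costs are all at most about $\frac32L_i$. Fix an integer $K\ge5$ and assume that $n/\ln n\ge(12K)^{10}$. Let
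\[
k=\Big\lfloor\frac{n}{16K^2}\Big\rfloor\ge\frac n{32K^2},\qquad \lambda=\big\lceil\sqrt{10\,n\ln n}\,\big\rceil\le4\sqrt{n\ln n}.
\]
Since $49\cdot4\cdot32^2<12^5$, the assumption implies
\begin{equation}\label{eq:param}
49K\lambda n\le k^2 .
\end{equation}

Add zero-cost chores so that $m\ge Kn$, and scale each nonzero cost function so that $L_i=1$. Write
\[
T_i=H_{i,[n]},\qquad U_i=H_{i,[Kn]}\setminus T_i .
\]
Every chore costs agent $i$ at most $1$, and every chore outside $T_i$ costs her at most $1/2$.

\subsection{Preparing the Absorbers}

An absorber $j$ will keep her fractions of the sets $T_i$ of other agents. This is harmful if those sets lie almost entirely in $U_j$. We first find a group in which that does not happen.

\begin{lemma}\label{lem:group}
One can find in polynomial time a nonempty set $N'\subseteq N$, of size $n'$, such that
\[
\sum_{i\in N'}|T_i\cap U_j|\le nn'-\frac{n^2}{8K}\qquad\text{for all }j\in N'.
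\]
In particular, $n'\ge n/(8K)$.
\end{lemma}
\begin{proof}
If $N'=N$ fails, then $\sum_{i\in N}|T_i\cap U_j|>n^2/2$ for some $j$. Let $l(e)=|\{i:e\in T_i\}|$. Since $|U_j|\le Kn$, the Cauchy--Schwarz inequality gives
\[
\sum_{i,i'\in N}|T_i\cap T_{i'}|\ge\sum_{e\in U_j}l(e)^2\ge\frac{n^3}{4K}.
\]
Start from $N'=N$, and repeatedly delete any $j\in N'$ with $\sum_{i\in N'}|T_i\cap T_j|<n^2/(8K)$. A deletion lowers the double sum over $N'$ by less than $n^2/(4K)$, so some agents survive. Each survivor $j$ has $\sum_{i\in N'}|T_i\cap T_j|\ge n^2/(8K)$. The claim follows because $T_j$ and $U_j$ are disjoint.
\end{proof}

Put $\varphi=k/n'$, so that $k/n\le\varphi\le1/(2K)$. Choose a uniformly random set $S\subseteq N'$ of $k$ \emph{absorbers}. The agents of $N\setminus S$ are \emph{ordinary}.

Start from the uniform fractional allocation. For every $j\in S$, $i\in N'\setminus S$ and $e\notin T_i\cup T_j$, move a fraction $1/(nn')$ of $e$ from $j$ to $i$. Call the result $\bar x$. For any two agents of $N'$, the transfer is equally likely to occur in either direction. Hence
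\begin{equation}\label{eq:mean}
\E_S[\bar x_{ie}]=1/n\qquad\text{for all }i\in N,\ e\in M.
\end{equation}
An ordinary agent $i$ has $\bar x_{ie}=1/n+v_{ie}$, where $0\le v_{ie}\le\varphi/n$ and $v_i$ vanishes on $T_i$. An absorber $j$ has $\bar x_{je}=1/n$ on $T_j$, and
\begin{equation}\label{eq:base}
\bar x_{je}=\frac\varphi n+\frac{|\{i\in N'\setminus S:e\in T_i\}|}{nn'}\qquad\text{for }e\notin T_j .
\end{equation}

\begin{lemma}\label{lem:absorber}
Let $j\in S$. Suppose that $y(T_j)=1$ and $|y_e-\bar x_{je}|\le\varphi/n$ for all $e$. Then $y\ge0$ and $R_j(y)\le3/2+2/K$.
\end{lemma}
\begin{proof}
All entries of $\bar x_j$ are at least $\varphi/n$, so $y\ge0$. By~\eqref{eq:base} and Lemma~\ref{lem:group},
\[
y(U_j)\le2\varphi K+1-\frac{n}{8Kn'}\le1,
\]
where the last step uses $k\le n/(16K^2)$. So $y(H_{j,[t]})$ is at most $1$ for $t\le n$, and at most $2$ for $t\le Kn$.

The second term of~\eqref{eq:base} sums to at most $1$ over all chores. For $t>Kn$ we therefore have
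\[
\lceil y(H_{j,[t]})\rceil\le3+\frac{2\varphi t}{n}\le2+\frac{2t}{Kn}.
\]
Apply Lemma~\ref{lem:R}(a) with $A=B=1$ and $\alpha=2/(Kn)$.
\end{proof}

\subsection{Bundles for Ordinary Agents}

From now on $S$ is fixed. For $j\in S$, define
\[
\ell_j=\frac1{kn}\sum_{j'\in S}|T_j\setminus T_{j'}| .
\]
This measures how much of $T_j$ agent $j$ can hand to the other absorbers without touching their own sets $T_{j'}$. Let $j^*$ minimize $\ell_j$, and let $T=T_{j^*}$ be the \emph{central set}.

All these sets have size $n$, so $|T_j\setminus T_{j'}|=|T_{j'}\setminus T_j|$. Averaging $|T_j\setminus T|\le|T_j\setminus T_{j'}|+|T_{j'}\setminus T|$ over $j'\in S$ gives $|T_j\setminus T|\le n(\ell_j+\ell_{j^*})$. Hence, for every $j\in S$ and every ordinary $i$,
\begin{equation}\label{eq:central}
|T_j\triangle T|\le4n\ell_j,\qquad v_i(T)\le\frac1{nn'}\sum_{j'\in S}|T\setminus T_{j'}|=\varphi\ell_{j^*}\le\ell_j .
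\end{equation}

\begin{lemma}\label{lem:ordinary}
For every ordinary agent $i$, one can compute in polynomial time vectors $\delta_i^s$, for $s\in\Z_n$, with $\sum_s\delta_i^s=0$ and the following properties for every $s$.
\begin{enumerate}
\item[(a)] $\bar x_i+\delta_i^s\ge0$ and $R_i(\bar x_i+\delta_i^s)\le3/2+5/K$.
\item[(b)] $|\delta^s_{ie}|\le5K/n$ for all $e\in M$, and $|\delta_i^s(T_j)|\le22K\ell_j$ for all $j\in S$.
\item[(c)] $\delta^s_{ie}$ takes the same value on all chores outside $T_1\cup\dots\cup T_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Units and windows.} Sort $T_i\setminus T$ and $T\setminus T_i$ by nonincreasing cost for $i$, and pair them off in this order. After these pairs, list the chores of $T_i\cap T$ as singletons, again by nonincreasing cost. We obtain $n$ \emph{units}, each with exactly one chore of $T_i$ and exactly one chore of $T$. Index them cyclically by $\Z_n$.

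Let $w=\lceil n/K\rceil$. \emph{Window} $s$ consists of the chores in units $s,\dots,s+w-1$. Let $z^s$ equal $1/w$ on this window and $0$ elsewhere. The average of the $z^s$ is $\frac1n\one_{T_i\cup T}$, and
\[
z^s(T)=z^s(T_i)=1,\qquad z^s(M\setminus T_i)\le1 .
\]
Let $b_s$ be the largest cost in the window inside $T_i$, plus the largest cost in the window outside $T_i$ (zero if there is none). Lemma~\ref{lem:R}(b,c) gives $R_i(z^s)\le b_s\le3/2$.

The cyclic list consists of at most two sorted runs. If a window stays within one run, then $b_s$ is the cost of unit $s$. At most $2(w-1)\le2n/K$ windows cross the end of a run. Hence
\begin{equation}\label{eq:windows}
\frac1n\sum_sb_s\le\frac{c_i(T_i\cup T)}n+\frac3K .
\end{equation}

\emph{The remainder.} Let $y=\bar x_i-\frac1n\one_{T_i\cup T}$. Its entries lie in $[0,2/n]$, it vanishes on $T_i$, and $y(T)=v_i(T)$. Moreover,
\[
c_i(y)+\frac{c_i(T_i\cup T)}n=c_i(\bar x_i)\le1+\varphi\le1+\frac1K .
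\]
Define the slack $u_s=(1+5/K-b_s)^+$, and let $\bar u$ be its average. By~\eqref{eq:windows}, $\bar u\ge c_i(y)+1/K$. So the multipliers $\gamma_s=u_s/\bar u$ have average $1$, lie in $[0,2K]$, and satisfy $\gamma_sc_i(y)\le u_s$. Put
\[
\delta_i^s=z^s+\gamma_sy-\bar x_i .
\]
These vectors sum to zero. Property (c) holds because, outside $T_1\cup\dots\cup T_n$, the vector $z^s$ vanishes and $y=\bar x_i$ is constant.

\emph{Property (a).} If $u_s=0$, the bundle is $z^s$, whose rounded cost is at most $3/2$. Otherwise, since $y$ is supported on chores of cost at most $1/2$, Lemma~\ref{lem:R}(b,c) gives
\[
R_i(z^s+\gamma_sy)\le b_s+\frac12+u_s=\frac32+\frac5K .
\]

\emph{Property (b).} Both $z^s+\gamma_sy$ and $\bar x_i$ have entries in $[0,5K/n]$, which gives the first bound. Since $z^s(T)=1$, we have $\delta_i^s(T)=(\gamma_s-1)v_i(T)$. By~\eqref{eq:central},
\[
|\delta_i^s(T_j)|\le|\delta_i^s(T)|+\frac{5K}{n}\,|T_j\triangle T|\le2K\ell_j+20K\ell_j .\qedhere
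\]
\end{proof}

\subsection{Coordinating the Agents}

Give each ordinary agent an offset $o_i\in\Z_n$. In the $s$-th intermediate allocation she receives $x_i^s=\bar x_i+\delta_i^{s+o_i}$. The resulting imbalance is $D^s=\sum_{i\notin S}\delta_i^{s+o_i}$. For any offsets, $\sum_sD^s=0$.

\begin{lemma}\label{lem:offsets}
For independent uniform offsets, with probability at least $1/2$ we have
\[
|D^s_e|\le5K\lambda/n\quad\text{and}\quad|D^s(T_j)|\le22K\lambda\ell_j\qquad\text{for all }s\in\Z_n,\ e\in M,\ j\in S.
\]
\end{lemma}
\begin{proof}
Consider a sum of at most $n$ independent mean-zero variables with values in $[-\beta,\beta]$. By Hoeffding's inequality~\cite{Hoe63}, its absolute value exceeds $\beta\lambda$ with probability at most $2e^{-\lambda^2/(2n)}\le2n^{-5}$. By Lemma~\ref{lem:ordinary}(b), each required inequality is of this form. By Lemma~\ref{lem:ordinary}(c), at most $n(n^2+1+k)\le2n^3$ of them are distinct. The failure probability is thus at most $4/n^2$.
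\end{proof}

Fix such offsets. The factor $\ell_j$ in the second bound is what allows the absorbers to restore their constraints exactly.

\begin{lemma}\label{lem:repair}
There are vectors $x_j^s$, for $j\in S$ and $s\in\Z_n$, that satisfy the hypotheses of Lemma~\ref{lem:absorber} and
\[
\sum_{j\in S}(x_j^s-\bar x_j)=-D^s,\qquad \frac1n\sum_sx_j^s=\bar x_j .
\]
\end{lemma}
\begin{proof}
Fix $s$. For numbers $(\theta_j)_{j\in S}$ to be chosen, set
\[
x_j^s=\bar x_j-\frac{D^s}{k}+\frac{\theta_j}{n}\one_{T_j}-\frac1{kn}\sum_{j'\in S}\theta_{j'}\one_{T_{j'}} .
\]
The last two terms cancel in the sum over $j$, which gives the first identity. The conditions $x_j^s(T_j)=1$ form the linear system
\begin{equation}\label{eq:system}
\theta_j-\sum_{j'\in S}\frac{|T_j\cap T_{j'}|}{kn}\,\theta_{j'}=\frac{D^s(T_j)}{k}\qquad(j\in S).
\end{equation}
In row $j$, the coefficients under the sum are nonnegative and add up to $1-\ell_j$.

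If some $\ell_j$ is zero, then all absorbers have the same set $T_j$, and every $\ell_j$ is zero. All right sides then vanish by Lemma~\ref{lem:offsets}, and we take $\theta=0$. Otherwise~\eqref{eq:system} is strictly diagonally dominant and has a unique solution. At an index $j$ that maximizes $|\theta_j|$,
\[
\ell_j|\theta_j|\le|D^s(T_j)|/k\le22K\lambda\ell_j/k .
\]
In both cases, $|\theta_j|\le22K\lambda/k$ for all $j$. By~\eqref{eq:param},
\[
|x^s_{je}-\bar x_{je}|\le\frac{(5+22+22)K\lambda}{kn}\le\frac k{n^2}\le\frac\varphi n .
\]
Finally, $x_j^s-\bar x_j$ is the image of $D^s$ under a linear map that does not depend on $s$. The second identity therefore follows from $\sum_sD^s=0$.
\end{proof}

\subsection{Complete Mechanism and Truthfulness}

\begin{tcolorbox}[colback=white,colframe=black,boxrule=0.5pt]
\textbf{Mechanism 2: Equal Marginals}
\begin{enumerate}
\item Compute $N'$, draw $S$, and compute $\bar x$ and the vectors of Lemma~\ref{lem:ordinary}.
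\item Draw offsets until the bounds of Lemma~\ref{lem:offsets} hold.
\item Draw $s\in\Z_n$ uniformly, and complete $x^s$ by Lemma~\ref{lem:repair}.
\item Round $x^s$ by Lemma~\ref{lem:round} and discard the added zero-cost chores.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:equal}
Let $K\ge5$ be an integer and let $n/\ln n\ge(12K)^{10}$. Then Mechanism~2 is equal-marginal, TIE, ex-ante EF, and ex-post $(3/2+5/K)$-MMS. Its expected running time is polynomial.
\end{theorem}
\begin{proof}
The vectors $x_i^s$ are nonnegative, and the absorbers cancel $D^s$. So $x^s$ is a fractional allocation. By Lemmas~\ref{lem:absorber}, \ref{lem:ordinary} and~\ref{lem:repair}, all its rounded costs are at most $3/2+5/K$. Lemma~\ref{lem:round} gives the ex-post guarantee.

Conditioned on $S$ and on any accepted offsets, the mean of $x^s$ is $\bar x$. By~\eqref{eq:mean}, $\Pr[e\in X_i]=1/n$ at every profile. Under an agent's true costs, every bundle therefore has expected cost $c_i(M)/n$, whatever is reported. This gives TIE and ex-ante EF.

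Step 2 takes at most two attempts in expectation. All other computations, including solving~\eqref{eq:system}, take polynomial time.
\end{proof}

For large $n$, taking $K=\lfloor(n/\ln n)^{1/10}/12\rfloor$ gives Result~2. For the finitely many remaining $n$, rounding the uniform allocation has ratio at most $2$.

For completeness, we recall the matching instance from~\cite[Section 5.4]{LTWZ26}. There are $n+1$ chores. Agent $1$ has cost $1$ for $e_1$ and $1/2$ for the rest. Every other agent has cost $1/2$ for $e_1$ and $e_{n+1}$, and $1$ for the rest. All maximin shares equal $1$. Under equal marginals, agent $1$ sometimes receives $e_1$. In such an outcome some agent holds at least two chores, and they cost her at least $3/2$.

\section{Conclusion and Open Problems}

Together with the lower bounds of~\cite{LTWZ26}, our results place the optimal ex-post ratio of TIE mechanisms between $13/12$ and $13/8$ for every $n$. The upper bound drops to $3/2+o(1)$ for large $n$, and $3/2$ is the exact limit for equal-marginal mechanisms.

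We leave three questions open. Can equal marginals give exactly $3/2$ for every $n$? Short of that, can $13/8$ be combined with ex-ante EF for every $n$? Finally, can any TIE mechanism stay below $3/2$ by a constant as $n$ grows? Such a mechanism would have to depart from equal marginals.

\appendix
\section{Proof of the Rounding Lemma}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Lay out each agent's fractions on a line in the order of her ranking. Cut the line into slots of length $1$, where the last slot may be shorter. The overlaps between chores and slots form a fractional matching that covers every chore fully and loads every slot by at most $1$.

The bipartite matching polytope is integral. So this fractional matching is a convex combination of matchings that each cover all chores, and such a combination can be found in polynomial time. Sample a matching from it, and give each chore to the owner of its slot. The marginals are then $x$.

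The chores of $H_{i,[t]}$ overlap only the first $\lceil x_i(H_{i,[t]})\rceil$ slots of agent $i$. Hence $|X_i\cap H_{i,[t]}|\le\lceil x_i(H_{i,[t]})\rceil$ for every $t$. Applying~\eqref{eq:abel} to the indicator vector of $X_i$ gives $c_i(X_i)\le R_i(x_i)$.
\end{proof}

\end{document}
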